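\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Contraction for shocks of finite strength]{Contraction and its failure for shocks of finite strength of the barotropic Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\begin{document}

\begin{abstract}
Kang and Vasseur proved that sufficiently weak shocks of the barotropic Navier-Stokes equations are contractive, up to a shift, in a weighted relative entropy, whatever the size of the perturbation. We prove this property, with an explicit weight, for every shock whose pressure ratio is at most $4$. We also show that it does not extend to all shocks: above an absolute threshold for the pressure ratio, no weight gives a contraction. The failure is caused by large perturbations only. Indeed, for every shock we construct a weight for which all perturbations of small relative entropy contract.
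\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We study the barotropic Navier-Stokes equations on the line, in mass coordinates:
\begin{equation}\label{NS}
\left\{\begin{array}{l}
v_t-u_x=0,\\
u_t+p(v)_x=\big(\frac{\mu(v)}{v}u_x\big)_x,
\end{array}\right.
\qquad p(v)=v^{-\gamma},\quad \mu(v)=\gamma v^{-\gamma},\quad \gamma\ge1.
\end{equation}
The unknowns are the specific volume $v>0$ and the velocity $u$. Suppose that two states $(v_\pm,u_\pm)$ and a speed $\sigma$ satisfy
\[
\sigma(v_+-v_-)=u_--u_+>0,\qquad \sigma(u_+-u_-)=p(v_+)-p(v_-).
\]
They are then joined by a monotone traveling wave $\tilde U(x-\sigma t)$, $\tilde U=(\tilde v,\tilde u)$, called a viscous shock. We measure its strength by the pressure ratio
\[
R:=\frac{\max\{p(v_-),p(v_+)\}}{\min\{p(v_-),p(v_+)\}}>1.
\]

For $\gamma>1$ and $R$ sufficiently close to $1$, Kang and Vasseur \cite[Theorem 1.1]{KV} found a weight $a$ such that the weighted relative entropy between any solution and a suitably shifted shock is nonincreasing. Their proof is an expansion in $R-1$ and gives no explicit range. The result was extended, still for weak shocks, to other viscosities \cite{KVinv} and to isothermal gases \cite{EEKO}. It is a basic tool in the study of the inviscid limit \cite{KVinv,CKV}. Without viscosity, the corresponding contraction holds for extremal shocks of any strength \cite{KV16}. It is therefore natural to ask whether the theorem of \cite{KV} holds for all $R$.

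Blochas and Cheng \cite{BC} gave a partial negative answer. They fix the weight as a function of the normalized pressure of the profile, and then let $R\to\infty$. The contraction eventually fails, already for small perturbations. This leaves open the case of weights adapted to the shock. Such weights do help for some scalar equations: Vasseur, Wang and Zhang \cite{VWZ} obtained the contraction of small $H^1$ perturbations of large shocks for the fluxes $u^q$, $2\le q\le4$.

Strong shocks of \eqref{NS} are known to be stable. We refer to Vasseur and Yao \cite{VY} for small perturbations of zero mass (see Wu and Yuan \cite{WY} for constant viscosity and small energy). Recently Mei and Yuan \cite{MY} treated arbitrary shocks and arbitrary perturbations. They let each pressure level of the reference profile move separately, penalize the deformation, and show that the resulting minimum decreases. For a rigidly shifted shock they deduce that the relative entropy stays below a constant multiple of its initial value. This does not decide whether one weight and one shift can give a contraction, which is the question considered here.

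\subsection{Main results}
Let $Q'=-p$ and $Q(v|\tilde v):=Q(v)-Q(\tilde v)+p(\tilde v)(v-\tilde v)$. As in \cite{KV}, we use the relative entropy
\[
\eta(U|\tilde U):=\frac12\big(u+p(v)_x-\tilde u-p(\tilde v)_x\big)^2+Q(v|\tilde v).
\]
For a weight $a$ and $X\in\R$ we set
\[
\cE_a(t,X):=\int_\R a(\xi)\,\eta\big(U(t,\xi+\sigma t+X)\,|\,\tilde U(\xi)\big)\,d\xi .
\]
By a \emph{solution} we mean a distributional solution $U=(v,u)$ of \eqref{NS} on $[0,T)$, $T\le\infty$, with
\[
v>0,\qquad U-\tilde U\in C\big([0,T);H^1(\R)\times L^2(\R)\big).
\]
Then $v$ and $1/v$ are bounded on compact time intervals, but no constant below depends on these bounds. By the classical local theory \cite{Ka}, every datum with $v_0>0$ and $U_0-\tilde U\in C_c^\infty$ generates a solution for some $T>0$. For global existence see \cite{KVex,MY}.

Let $p_s:=(\sigma^2/\gamma)^{\gamma/(\gamma+1)}$ be the pressure at which the sound speed equals $|\sigma|$. The first theorem replaces the smallness assumption of \cite{KV} by an explicit range, the same for all $\gamma$.

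\begin{theorem}\label{thm:A}
Let $\gamma\ge1$ and $R\le4$. The weight
\[
a:=\Big(\frac{p(\tilde v)}{p_s}-\frac{2}{9\gamma}\Big)^{-1}
\]
is smooth, monotone, and bounded above and below by positive constants. There is $c>0$ such that, for every solution, there exists a shift $X\in C^1([0,T))$ with $X(0)=0$ and
\begin{equation}\label{contr}
\frac{d}{dt}\cE_a(t,X(t))+c\min\big\{|\dot X(t)|,|\dot X(t)|^2\big\}\le0,\qquad 0\le t<T.
\end{equation}
\end{theorem}

The second theorem shows that a bound on $R$ cannot be avoided. The weight in it may depend on the shock in any way, and need not be monotone or bounded above.

\begin{theorem}\label{thm:B}
Let $\gamma\ge1$, and let $a\in C^2(\R)$ satisfy $\inf a>0$. Assume that
\[
R\ge e^{80}\qquad\text{or}\qquad \sup a<R\,\inf a .
\]
Then there is a solution with $U(0)-\tilde U\in C_c^\infty(\R)$ such that, for every continuous shift with $X(0)=0$,
\[
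\cE_a(t,X(t))>\cE_a(0,0)\qquad\text{for all sufficiently small }t>0 .
\]
\end{theorem}

The third theorem shows that small perturbations contract at every strength, if the weight is chosen well.

\begin{theorem}\label{thm:C}
Let $\gamma\ge1$ and let $R>1$ be arbitrary. There are a smooth monotone weight $a$, bounded above and below by positive constants, and $\delta_0,c>0$ with the following property. For every solution with $\cE_a(0,0)<\delta_0$, there exists a shift $X\in C^1([0,T))$ with $X(0)=0$ and
\[
\frac{d}{dt}\cE_a(t,X(t))+c|\dot X(t)|^2\le0,\qquad 0\le t<T.
\]
\end{theorem}

\begin{remark}
Inequality \eqref{contr} implies $|\dot X|\le1+f$ with $\|f\|_{L^1}\le C\cE_a(0,0)$, which is the type of bound given in \cite{KV}. It also implies
\[
|X(t)|\le C\big(\cE_a(0,0)+\sqrt{t\,\cE_a(0,0)}\big).
\]
It is invariant under the scaling $(t,x)\to(t/\nu,x/\nu)$, so Theorem \ref{thm:A} holds with the same $c$ when the viscosity is multiplied by any $\nu>0$. In Theorem \ref{thm:C} the threshold becomes $\nu\delta_0$.
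\end{remark}

\begin{remark}
In \cite{KV} the variation of the weight must exceed an unspecified large multiple of the shock strength. The weight of Theorem \ref{thm:A} has $\sup a/\inf a-1<2(R-1)$, see Section \ref{sec:A1}. By Theorem \ref{thm:B} this quantity can never be less than $R-1$. The variation of our weight is thus optimal within a factor $2$.
\end{remark}

\begin{remark}
Theorem \ref{thm:C} shows that the failure found in \cite{BC} disappears when the weight is adapted to the shock. Theorem \ref{thm:B} rests on a different obstruction, which involves states close to vacuum. We do not claim that the constants $4$ and $e^{80}$ are sharp. Between them, the contraction of large perturbations is not decided here.
\end{remark}

\subsection{Transformation of the system \eqref{NS}}
In terms of the effective velocity $h:=u+p(v)_x$ of Shelukhin \cite{Sh} and Bresch and Desjardins \cite{BD}, the equations read
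\begin{equation}\label{NSh}
v_t=(h-p_x)_x,\qquad h_t=-p_x .
\end{equation}
We substitute
\[
x\to\sigma x,\qquad p\to p_s\,p,\qquad v\to p_s\sigma^{-2}v,\qquad h\to p_s\sigma^{-1}h+\mathrm{const}.
\]
This preserves \eqref{NSh} and multiplies $\cE_a$ by a positive constant. Shocks of both families now travel with speed $1$, and the pressure law becomes
\[
v=\gamma p^{-j},\qquad m(p):=-\frac{dv}{dp}=p^{-1-j},\qquad j:=\frac1\gamma\in(0,1].
\]
We work in these variables from now on, and $Q$ denotes a primitive of $-p$ with respect to the new $v$.

\medskip
\noindent{\bf Notations.} The positive constants $c,C$ depend only on $\gamma$, the shock and the weight. For functions of $\xi$, a prime denotes $d/d\xi$. Derivatives with respect to the variables $y$ and $r$ introduced below are written as subscripts.

\subsection{Ideas of the proof}
Let $y(\xi)$ be the pressure of the profile. The derivative of $\cE_a$ has the form $G+sY$, where $s=1+\dot X$ is the speed of the shifted shock.

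\medskip\noindent{\it Theorem \ref{thm:A}.} For $a=1/(y-p_*)$, with $p_*$ constant, both $G$ and $Y$ have short exact expressions in the quotient $z=(p-p_*)/(y-p_*)$. (The reciprocal of the reference pressure is also the weight in the variational problem of \cite{MY}.) Only one term is not quadratic. If $p_*>0$, its second derivative has a one-sided bound valid for all pressures, so no truncation is needed. We take for $s$ a function of an average of $|z|$. A Hardy inequality treats moderate values of this average, and two scaling arguments reduce the other values to that case.

\medskip\noindent{\it Theorem \ref{thm:B}.} As in \cite{KV17,BC}, we use data with $Y=0$, on which the shift has no first order effect. A nearly empty region inside the shock layer, balanced by a large velocity, forces the product $ay$ to be monotone. Small perturbations, on the other hand, force $1/a$ to be large inside the layer. To see this we test the second variation with a function taking values in the unit circle, in the spirit of Hersch's eigenvalue bound \cite{He}. The two requirements conflict when $R$ is large.

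\medskip\noindent{\it Theorem \ref{thm:C}.} For small perturbations the first requirement is absent. We take $a$ close to $(1-r)/((1+r)|y'|)$, up to a constant factor, where $r\in(0,1)$ is the normalized pressure of the profile. Weights built from the slope of the profile appear for scalar equations in \cite{MN,VWZ}. With our choice, the bad term and the dissipation involve the same concave function, and they can be compared with constants that do not depend on $R$.

\medskip
Section \ref{sec:pre} contains the relative entropy computations and two elementary inequalities. The three theorems are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}. The numerical inequalities behind Theorem \ref{thm:A} are checked in Appendix \ref{app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Shock waves}
The pressure $y$ of the profile decreases from $p_1$ at $-\infty$ to $p_0$ at $+\infty$, and $R=p_1/p_0$. Put $\ell:=p_1-p_0$. When written without an argument, $m$ stands for $m(y)$. By the second equation of \eqref{NSh} we may choose the additive constant in $h$ so that $\tilde h=y$. The first equation then gives
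\begin{equation}\label{profile}
y''=(1-m)y',\qquad y'=-\psi(y),\qquad \psi(y):=\int_{p_0}^y(m(q)-1)\,dq .
\end{equation}
We freely use $y\in(p_0,p_1)$ as a variable in place of $\xi$, and write
\[
\av f:=\frac1\ell\int_\R f\,|y'|\,d\xi=\frac1\ell\int_{p_0}^{p_1}f\,dy .
\]
Since $\psi(p_1)=0$, we have
\begin{equation}\label{basic}
\av m=1,\qquad p_0<1<p_1,\qquad 0<\psi<\ell\quad\text{on }(p_0,p_1).
\end{equation}

\subsection{Relative entropy method}
Evaluate the solution at $(t,\xi+t+X)$ and put $w:=p-y$, $k:=h-y$. Then $w\in H^1(\R)$, $k\in L^2(\R)$, and
\begin{equation}\label{eta}
\eta=\frac{k^2}{2}+\int_y^p(q-y)\,m(q)\,dq,\qquad \tilde v-v=\int_y^p m(q)\,dq .
\end{equation}
The following is the weighted relative entropy identity of \cite{KV}, with its terms grouped differently.

\begin{lemma}\label{lem:rel}
Let $a\in C^1(\R)$ satisfy $a\ge0$ and $|a'|\le C|y'|$. For any solution, $\cE_a$ is a $C^1$ function of $(t,X)$, with $\partial_t\cE_a=G+Y$ and $\partial_X\cE_a=Y$, where
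\begin{align*}
G&:=\int_\R\big(a'wk-ay'(mw+k)-(aw)'w'\big)\,d\xi,\\
Y&:=\int_\R\big(-a'\eta+ay'(k+\tilde v-v)\big)\,d\xi .
\end{align*}
In particular, $\frac d{dt}\cE_a(t,X(t))=G+(1+\dot X)Y$.
\end{lemma}

\begin{proof}
Write $\cE_a=\int a(x-t-X)\,\eta(U(t,x)|\tilde U(x-t-X))\,dx$. Differentiation with respect to the position $t+X$ of the weight and the profile gives $Y$. Now keep this position fixed. By \eqref{NSh}, the perturbation of $v$ lies in $C_tH^1\cap C^1_tH^{-1}$ and that of $h$ lies in $C^1_tL^2$. Hence the chain rule applies, and the time derivative is $\int a(-wv_t+kh_t)$. By \eqref{NSh} and \eqref{profile},
\[
v_t=(k-w')'+my',\qquad h_t=-w'-y'.
\]
One integration by parts gives $G$. Both $G$ and $Y$ are continuous in $(t,X)$.
\end{proof}

Adding the two functionals, we get
\begin{equation}\label{GY}
G+Y=\int_\R\big(a'(wk-\eta)-ay'(mw+v-\tilde v)-(aw)'w'\big)\,d\xi .
\end{equation}
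To describe its quadratic part, we set
\[
\alpha:=1/a,\qquad \zeta:=aw,\qquad \theta:=a(k-w),
\]
and define
\begin{equation}\label{LQ}
\begin{aligned}
\cL&:=\av{(1+m)\zeta+\theta},\\
\cQ&:=\int_\R\Big(\frac12\alpha'\theta^2-\alpha\zeta'^2-\big(\alpha'+(m-1)\alpha\big)\zeta\zeta'\Big)d\xi .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:second}
Let $a$ be as in Lemma \ref{lem:rel}, and bounded away from zero on the support of $(w,k)$. If $|w|\le p_0/2$, then
\[
|Y+\ell\cL|\le C\av{w^2+k^2},\qquad |G+Y-\cQ|\le C\av{|w|^3}.
\]
\end{lemma}

\begin{proof}
By \eqref{eta}, $\eta=\frac12k^2+\frac12mw^2+O(|w|^3)$ and $\tilde v-v=mw+\frac12m_yw^2+O(|w|^3)$. This gives the first estimate. It also shows that, up to $O(\av{|w|^3})$, the integral \eqref{GY} equals
\begin{multline*}
\int_\R\Big(-\frac{a'}2(k-w)^2+\frac12\big(a'(1-m)+am'\big)w^2-(aw)'w'\Big)d\xi\\
=\int_\R\Big(-\frac{a'}2(k-w)^2-(aw)'\big(w'+(m-1)w\big)\Big)d\xi=\cQ .\qedhere
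\end{multline*}
\end{proof}

\subsection{Some functional inequalities}
We need a Hardy inequality and a variance bound. Both are of standard type.

\begin{lemma}\label{lem:hardy}
Let $p_*<p_0$ and $\Lambda(y):=\log\frac{1-p_*}{y-p_*}$. For $z\in H^1_{loc}(p_0,p_1)$,
\[
\Big\langle\frac{m-1}{\Lambda}\big(z-z(1)\big)^2\Big\rangle\le\av{\psi\,(y-p_*)z_y^2}.
\]
\end{lemma}

\begin{proof}
For $y<1$, the Cauchy-Schwarz inequality gives
\[
(z(y)-z(1))^2\le\Lambda(y)\int_y^1(q-p_*)z_y(q)^2\,dq .
\]
Multiply by $(m-1)/\Lambda>0$, integrate over $(p_0,1)$, and use Fubini's theorem with $\int_{p_0}^q(m-1)\,dy=\psi(q)$. On $(1,p_1)$ argue in the same way with $\int_q^{p_1}(1-m)\,dy=\psi(q)$.
\end{proof}

\begin{lemma}\label{lem:var}
For bounded $F\in H^1_{loc}(0,1)$,
\[
\int_0^1F^2\,d(x^2)-\Big(\int_0^1F\,d(x^2)\Big)^2\le\frac23\int_0^1x^2(1-x)F_x^2\,dx .
\]
\end{lemma}

\begin{proof}
The left-hand side is $\iint_{x_1<x_2}(F(x_2)-F(x_1))^2\,4x_1x_2\,dx_1dx_2$. Bound the square by $(x_2-x_1)\int_{x_1}^{x_2}F_x^2\,dx$, and note that
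\[
\iint_{x_1<x<x_2}(x_2-x_1)\,4x_1x_2\,dx_1dx_2=\frac23x^2(1-x).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Construction of the weight and the main proposition}\label{sec:A1}
In this section $R\le4$, and
\begin{equation}\label{constants}
p_*:=\frac{2j}9,\qquad \kappa:=j\,\frac{(9/2)^{1+j}}{(2+j)^{2+j}},\qquad s_0:=\frac2{3+\kappa},\qquad 1+b:=1.85^{1-j}\,2.56^{\,j}.
\end{equation}
The restriction on $R$ enters only through the next lemma, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:num}
The following hold.
\begin{itemize}
\item[(i)] $p_0>0.462$, $p_1\le2$ and $\av{(m-1)^2}\le3/4$.
\item[(ii)] $m+b\le2(m-1)/\Lambda$ for $y\in(p_0,p_1)\setminus\{1\}$.
\item[(iii)] $\kappa\le3/4$, and $\beta(s):=s^{-1}-1+\kappa s\le b-1/8$ for $s_0\le s\le2$.
\end{itemize}
\end{lemma}

The weight of Theorem \ref{thm:A} is $a=1/(y-p_*)$. By (i) we have $p_*<p_0/2$. Hence $a$ is positive and bounded, and $\sup a/\inf a-1=\ell/(p_0-p_*)<2(R-1)$.

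Let $K(p):=\int_{p_*}^p(q-p_*)\,m(q)\,dq$. For a function $z$ of $y$ and a number $s>0$, define
\begin{gather*}
\cK(z):=\av{a^2K(p_*+z/a)},\qquad \cD(z):=\av{\psi\,(y-p_*)z_y^2},\qquad \bar z:=\frac{\av{(m+b)z}}{1+b},\\
\cF(s,z):=\frac{\av{z^2}}{2s}-1+s\Big(\frac12+\cK(1)-\cK(z)\Big)+\frac12\av{(m-1)z^2}-\cD(z).
\end{gather*}
The speed of the shifted shock will be given by the continuous function
\[
S(\tau):=\begin{cases}s_0,&0\le\tau\le s_0,\\ \tau,& s_0\le\tau\le2,\\ \tau^2/2,&\tau\ge2.\end{cases}
\]

\begin{proposition}\label{prop:A}
There is $c>0$ such that, for every bounded $z\ge0$ with $\cD(z)<\infty$,
\[
\cF(s,z)\le-c\min\{|s-1|,|s-1|^2\},\qquad\text{where } s=S(\bar z).
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:A} from Proposition \ref{prop:A}}
Set
\[
z:=a(p-p_*)=1+aw,\qquad g:=a(h-p_*)=1+ak .
\]
Since $a'=a^2|y'|$ and $w=(y-p_*)(z-1)$, we have
\[
G/\ell=\av{(z-1)(g-1)+m(z-1)+g-1}-\cD(z)-\av{\psi(z-1)z_y}.
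\]
An integration by parts gives $-\av{\psi(z-1)z_y}=\frac12\av{(m-1)(z-1)^2}$. Using $\av m=1$, we obtain
\[
G/\ell=\av{zg}-1+\frac12\av{(m-1)z^2}-\cD(z).
\]
Similarly, by \eqref{eta},
\[
Y/\ell=-\av{a^2\eta+a(k+\tilde v-v)}=\frac12-\frac12\av{g^2}+\cK(1)-\cK(z).
\]
For $s>0$ we have $zg-\frac s2g^2\le\frac{z^2}{2s}$. Also $K(p_*-q)\ge K(p_*+q)$ for $0\le q<p_*$, because $m$ decreases, and so $\cK(z)\ge\cK(|z|)$. Therefore
\begin{equation}\label{GF}
G+sY\le\ell\,\cF(s,|z|)\qquad\text{for all }s>0 .
\end{equation}

We define the shift by
\[
1+\dot X=S\big(\,\overline{|z|}\,\big),\qquad X(0)=0,
\]
where $z$ is computed from $U(t,\cdot+t+X)$. The right-hand side is continuous and bounded on $[0,T']\times\R$ for every $T'<T$. Thus this equation has a $C^1$ solution on $[0,T)$. Lemma \ref{lem:rel}, \eqref{GF} and Proposition \ref{prop:A} give \eqref{contr}. \qed

\subsection{Proof of Proposition \ref{prop:A}}
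We distinguish three ranges of $\bar z$, after a common first step.

\medskip\noindent{\it Step 1: A quadratic bound.}
The second derivative of $K$ is
\[
-jq^{-1-j}+(1+j)p_*q^{-2-j}.
\]
Its minimum over $q>0$ is attained only at $q=2(2+j)/9$, and equals $-\kappa$. Taylor's formula at $y$ gives
\begin{equation}\label{taylor}
\cK(z)-\cK(1)\ge\av{m(z-1)}-\frac\kappa2\av{(z-1)^2},
\end{equation}
with strict inequality unless $z\equiv1$. Hence
\begin{equation}\label{quad}
\cF(s,z)\le\frac12\av{(m+\beta(s))z^2}-s\av{(m+\kappa)z}+\frac{3+\kappa}2s-1-\cD(z).
\end{equation}
In particular, the strictness of \eqref{taylor} and the choice of $s_0$ yield
\begin{equation}\label{zero}
\cF(s_0,0)<0 .
\end{equation}

\medskip\noindent{\it Step 2: The case $s_0\le\bar z\le2$.}
Here $s=\bar z$. Put $f:=z-s$ and $\delta:=\av f$. Since $\av{(m+b)f}=0$, we have $(1+b)\delta=-\av{(m-1)f}$. By Lemma \ref{lem:num}(i) and $1+b\ge1.85$,
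\begin{equation}\label{delta}
\av{f^2}\ge\frac43(1+b)^2\delta^2\ge\frac92\delta^2 .
\end{equation}
The constant $\bar z$ minimizes $\tau\mapsto\av{(m+b)(z-\tau)^2}$. So Lemma \ref{lem:num}(ii) and Lemma \ref{lem:hardy} give
\[
\av{(m+b)f^2}\le\av{(m+b)(z-z(1))^2}\le2\cD(z).
\]
Insert $z=s+f$ in \eqref{quad}. The terms $s\av{mf}$ cancel, and the remaining linear term is $s(\beta(s)-\kappa)\delta$. With Lemma \ref{lem:num}(iii) we find
\begin{equation}\label{mid}
\cF(s,z)\le-\frac1{16}\av{f^2}+(1-s)(1-\kappa s)\delta-\Big(1-\frac{\kappa s}2\Big)(s-1)^2 .
\end{equation}
As $0\le\kappa s\le3/2$, we have $(1-\kappa s)^2\le1-\kappa s/2$ and $1-\kappa s/2\ge1/4$. Set $A:=(1-\kappa s/2)^{1/2}|s-1|$. Then, by \eqref{delta},
\begin{equation}\label{mid2}
\cF(s,z)\le-\frac9{32}\delta^2+A|\delta|-A^2\le-\frac{A^2}9\le-\frac{(s-1)^2}{36}.
\end{equation}

\medskip\noindent{\it Step 3: The case $\bar z\le s_0$.}
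Write $z=\lambda Z$ with $0\le\lambda\le1$, $Z\ge0$ and $\bar Z=s_0$. The function
\[
q^{-2}K(p_*+q)=\int_0^1\tau\, m(p_*+\tau q)\,d\tau
\]
decreases on $q>0$, so $\cK(z)\ge\lambda^2\cK(Z)$. The other terms of $\cF$ are constant or homogeneous of degree two in $z$. Hence
\[
\cF(s_0,z)\le\lambda^2\cF(s_0,Z)+(1-\lambda^2)\cF(s_0,0)\le-c,
\]
by \eqref{mid2} and \eqref{zero}.

\medskip\noindent{\it Step 4: The case $\bar z\ge2$.}
Write $z=\lambda Z$ with $\lambda\ge1$ and $\bar Z=2$, so that $s=2\lambda^2$. Since $K$ increases on $[p_*,\infty)$, we have $\cK(z)\ge\cK(Z)$. Therefore
\[
\cF(s,z)\le\cF(2,Z)+(\lambda^2-1)\Big[\cF(2,Z)+1-\frac14\av{Z^2}\Big].
\]
Let $f=Z-2$ and $\delta=\av f$, so that $1-\frac14\av{Z^2}=-\delta-\frac14\av{f^2}$. By \eqref{mid} and \eqref{delta}, the bracket is at most
\begin{align*}
-\frac5{16}\av{f^2}-2(1-\kappa)\delta-(1-\kappa)&\le-\frac43\delta^2+2(1-\kappa)|\delta|-(1-\kappa)\\
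&\le\frac34(1-\kappa)^2-(1-\kappa)\le-\frac1{16}.
\end{align*}
Together with \eqref{mid2}, this gives $\cF(s,z)\le-\lambda^2/36=-s/72$. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{The main proposition}
Let $a\in C^2(\R)$ with $\inf a>0$, so that $\alpha=1/a$ is bounded. We call $a$ \emph{admissible} if the conclusion of Theorem \ref{thm:B} is false for it.

\begin{proposition}\label{prop:B}
Let $a$ be admissible.
\begin{itemize}
\item[(i)] The function $\alpha$ is nonincreasing. Let $\alpha_\pm$ be its limits at $\pm\infty$. For every real Lipschitz function $\varphi$ with $\varphi'\in L^2(\R)$,
\begin{equation}\label{circle}
\alpha_-\big(1-m(p_1)\big)\le(\alpha_--\alpha_+)\,\big|\av{(1+m)e^{i\varphi}}\big|^2+2\int_\R\alpha\varphi'^2\,d\xi .
\end{equation}
\item[(ii)] The function $ay$ is nondecreasing.
\end{itemize}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:B} from Proposition \ref{prop:B}}
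Let $a$ be admissible. By (ii),
\begin{equation}\label{alphay}
\alpha\le\alpha_-\,y/p_1 .
\end{equation}
Letting $\xi\to+\infty$ gives $\sup a\ge R\inf a$. It remains to exclude $L:=\log R\ge80$.

Suppose that $L\ge80$. Put $\tau:=\log(p_1/y)\in(0,L)$ and $\varphi:=\pi\min\{1,\tau/36\}$. By \eqref{alphay} and $\psi<p_1$,
\[
\int_\R\alpha\varphi'^2\,d\xi=\int_{p_0}^{p_1}\alpha\psi\,\varphi_y^2\,dy\le\alpha_-\int_{p_0}^{p_1}y\,\varphi_y^2\,dy=\alpha_-\frac{\pi^2}{36}.
\]
In the variable $\tau$, the probability measure $dy/\ell$ has density proportional to $e^{-\tau}$. So $\av\tau\le1$, and
\[
|\av{e^{i\varphi}}-1|\le\av\varphi\le\frac\pi{36}.
\]
The probability measure $m\,dy/\ell$ has density $my/\ell$, which is proportional to $e^{j\tau}$ and thus increasing. Its value at $\tau=0$ is at most $1/L$, whence $m(p_1)\le1/L$. Moreover $|1+e^{i\varphi}|=2\cos(\varphi/2)$ is nonincreasing in $\tau$, so Chebyshev's integral inequality gives
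\[
|\av{me^{i\varphi}}+1|\le\frac1L\int_0^{36}2\cos\frac{\pi\tau}{72}\,d\tau=\frac{144}{\pi L}\le\frac9{5\pi}.
\]
Dividing \eqref{circle} by $\alpha_->0$, we arrive at
\[
0.9875=1-\frac1{80}\le\Big(\frac\pi{36}+\frac9{5\pi}\Big)^2+\frac{\pi^2}{18}=0.9842\ldots,
\]
a contradiction. \qed

\subsection{Proof of Proposition \ref{prop:B}}
We prescribe initial data through $(w,k)\in C_c^\infty(\R)^2$ with $y+w>0$. These correspond to smooth compactly supported perturbations of $(\tilde v,\tilde u)$.

\medskip\noindent{\it Step 1: A necessary condition.}
Consider perturbations supported in a fixed compact interval $I$. Choose $\hat a\in C^2_c(\R)$ with $0\le\hat a\le a$ and $\hat a=a$ near $I$. Then $\cE_{\hat a}\le\cE_a$, with equality at $(t,X)=(0,0)$, and the two weights have the same $G$ and $Y$ at that point. From the definition of $\eta$,
\begin{equation}\label{EX}
\begin{aligned}
\cE_{\hat a}(0,X)=\cE^0(X)&+\int_I\hat a(x-X)\Big(\frac{k^2}2+yk+Q(v)-Q(\tilde v)\Big)dx\\
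&+\int_I(\hat ay)(x-X)\,(v-\tilde v-k)\,dx .
\end{aligned}
\end{equation}
Here $\cE^0(X)$ is the value for the unperturbed profile, and functions without an argument are evaluated at $x$. This is a $C^2$ function of $X$. At $X=0$ we have $\partial_X\cE^0=0$ and $\partial_X^2\cE^0=\int\hat a(1+m)y'^2\,d\xi>0$.

We claim that, at $(t,X)=(0,0)$,
\begin{equation}\label{nec}
Y=0\quad\text{and}\quad\partial_X^2\cE_{\hat a}>0\qquad\Longrightarrow\qquad G\le0 .
\end{equation}
Indeed, the two hypotheses make $X=0$ a local minimum of $\cE_{\hat a}(0,\cdot)$. If $G>0$, Lemma \ref{lem:rel} shows that $\partial_t\cE_{\hat a}>0$ near $(0,0)$. For all small $t>0$ and small $|X|$ we would have
\[
\cE_a(t,X)\ge\cE_{\hat a}(t,X)>\cE_{\hat a}(0,X)\ge\cE_a(0,0),
\]
and $a$ would not be admissible.

\medskip\noindent{\it Step 2: Small perturbations.}
Let $(w,k)\in C_c^\infty(\R)^2$ satisfy $\cL=0$. Fix a nonzero $k_0\in C_c^\infty$ with $k_0\ge0$, and consider the perturbation $(\eps w,\eps k+\lambda k_0)$. At $\eps=\lambda=0$ we have $Y=\partial_\eps Y=0$ and $\partial_\lambda Y\ne0$. The implicit function theorem gives $\lambda=O(\eps^2)$ with $Y=0$. For small $\eps$, \eqref{EX} shows that $\partial_X^2\cE_{\hat a}>0$. By \eqref{nec} and Lemma \ref{lem:second},
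\[
0\ge G+Y=\eps^2\cQ+O(\eps^3),
\]
where $\cQ$ is evaluated at $(w,k)$. Thus
\begin{equation}\label{lin}
\cL=0\quad\Longrightarrow\quad\cQ\le0 .
\end{equation}
By density, \eqref{lin} holds for all compactly supported Lipschitz pairs $(\zeta,\theta)$.

\medskip\noindent{\it Step 3: Proof of (i).}
If $\alpha'>0$ on an interval, take $\zeta=0$ and a nonzero $\theta$ supported there with $\av\theta=0$. This contradicts \eqref{lin}. So $\alpha'\le0$, and $\alpha'$ is integrable.

Let $\rho_n(\xi)=\rho(\xi/n)$, where $\rho\in C_c^\infty$, $0\le\rho\le1$ and $\rho=1$ near $0$. Take
\[
\zeta=\rho_ne^{i\varphi},\qquad \theta=\theta_n\rho_n,\qquad \theta_n:=-\av{(1+m)\zeta}/\av{\rho_n}\in\mathbb C .
\]
The real and imaginary parts of $(\zeta,\theta)$ both satisfy $\cL=0$. Adding the two inequalities \eqref{lin}, we get
\[
\int_\R\Big(\frac12|\theta_n|^2\alpha'\rho_n^2-\alpha\rho_n'^2-\alpha\rho_n^2\varphi'^2-\alpha'\rho_n\rho_n'+(1-m)\alpha\rho_n\rho_n'\Big)d\xi\le0 .
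\]
As $n\to\infty$, the second and fourth terms are $O(1/n)$, and $\theta_n\to-\av{(1+m)e^{i\varphi}}$. The last term tends to
\[
\frac12\alpha_-\big(1-m(p_1)\big)+\frac12\alpha_+\big(m(p_0)-1\big).
\]
Since $m(p_0)>1$, this proves \eqref{circle}. Taking $\varphi=0$ and using $m(p_1)<1$, we also see that $a$ is not constant.

\medskip\noindent{\it Step 4: Proof of (ii).}
Suppose that $(ay)'<0$ at some point. Then there is a point where $(ay)'<0$ and $(ay)''>0$. Otherwise $(ay)'$ would be nonincreasing to the right of the first point, and $ay$ would become negative. By Step 3, $a'>0$ somewhere. The same argument, applied towards the left, gives a point where $a'>0$ and $a''>0$. We can therefore choose disjoint compact intervals $I_1,I_2$ with
\[
(ay)'<0<(ay)''\quad\text{on }I_1,\qquad a'>0,\ \ a''>0\quad\text{on }I_2 .
\]
Let $\chi_i\in C_c^\infty$ be supported in $I_i$, with $0\le\chi_i\le1$ and $\chi_i=1$ on some interval. For $0<\eps<p_0$ and $\lambda>0$, consider
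\[
p=(1-\chi_1)y+\eps\chi_1,\qquad k=\lambda\chi_2 .
\]
Then $v\ge\tilde v$, and $N:=\int(v-\tilde v)\,d\xi\to\infty$ as $\eps\to0$. Since $Q'(v)\to0$ as $v\to\infty$, we have $\int|Q(v)-Q(\tilde v)|\,d\xi=o(N)$. Differentiating \eqref{EX} at $X=0$, we find
\[
Y=-\frac{\lambda^2}2\int a'\chi_2^2\,d\xi-\lambda\int a|y'|\chi_2\,d\xi+\int|(ay)'|\,(v-\tilde v)\,d\xi+o(N).
\]
The last two terms do not depend on $\lambda$, and their sum tends to $+\infty$. So for small $\eps$ there is $\lambda>0$ with $Y=0$, and $\lambda\to\infty$ as $\eps\to0$. For this $\lambda$ and small $\eps$, \eqref{EX} gives
\[
\partial_X^2\cE_{\hat a}(0,0)\ge c\lambda^2-C\lambda+cN-o(N)>0 .
\]
On the other hand, $wk=0$, and $w=(\eps-y)\chi_1$ is bounded in $C^1$. Hence
\[
G=\lambda\int a|y'|\chi_2\,d\xi+O(1)\longrightarrow+\infty .
\]
This contradicts \eqref{nec}. \qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

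\subsection{Construction of the weight and the main proposition}
We use the variable $r:=(y-p_0)/\ell\in(0,1)$ and regard $m$ as a function of $r$. Integrals without limits are over $(0,1)$. Put
\[
M(r):=\int_0^rm\,dr,\qquad \phi:=M-r=\psi/\ell,\qquad \omega:=1-m|_{r=1}\in(0,1),
\]
so that $M(1)=1$ and $r'=-\phi$. Define
\[
W(r):=\frac{\phi(r)}{\omega(1-r)}=\frac1\omega\Big(1-\int_0^1m\big(r+\tau(1-r)\big)\,d\tau\Big).
\]
Since $m$ is decreasing and convex, $W$ is smooth and concave on $[0,1]$, with $W_r>0$, $W(0)=0$ and $W(1)=1$. In particular,
\begin{equation}\label{Wconc}
r\le W\le1,\qquad 1-W\le(1-r)W_r .
\end{equation}
The weight is
\begin{equation}\label{weightC}
a=1/\alpha,\qquad \alpha:=(1+r)W+\eps,
\end{equation}
with a small constant $\eps>0$. By \eqref{Wconc} we have $\alpha_r\ge1$. So $a$ is increasing in $\xi$, bounded above and below, and $|a'|\le C|y'|$.

\begin{proposition}\label{prop:C}
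There are $\eps,\delta_0,C_0>0$ such that, for the weight \eqref{weightC} and every $(w,k)\in H^1(\R)\times L^2(\R)$ with $y+w>0$,
\[
\cE:=\int_\R a\eta\,d\xi\le\delta_0\qquad\Longrightarrow\qquad G+Y\le C_0Y^2 .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:C} from Proposition \ref{prop:C}}
Let $X$ be a maximal solution of $\dot X=-(C_0+1)Y$, $X(0)=0$. As long as $\cE_a\le\delta_0$, Lemma \ref{lem:rel} gives $\frac d{dt}\cE_a\le-Y^2$. Since $\cE_a(0,0)<\delta_0$, the bound $\cE_a<\delta_0$ persists. We have $|v-\tilde v|\le C(1+\eta)$, and thus $|Y|\le C(1+\cE_a)$. So $\dot X$ stays bounded, and $X$ is defined on $[0,T)$. \qed

\subsection{A Poincar\'e type inequality}

\begin{lemma}\label{lem:H}
The function $H:=(r+M)/2$ satisfies $|H-W^2|\le(1-\frac\omega2)(1-r)W$.
\end{lemma}

\begin{proof}
We first show that $M\le W$. There is a positive measure $\varrho$ on $[0,\infty)$ such that
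\[
\Sigma:=\frac Mr=\gamma\,\frac{p_0^{-j}-y^{-j}}{y-p_0}=\int_{[0,\infty)}\frac{d\varrho(\lambda)}{y+\lambda}.
\]
This is clear for $j=1$. For $j<1$ it follows from $y^{-j}=\frac{\sin\pi j}\pi\int_0^\infty\frac{\lambda^{-j}}{y+\lambda}\,d\lambda$. By the Cauchy-Schwarz inequality, $\Sigma\Sigma_{yy}\ge2\Sigma_y^2$, so $r/M=1/\Sigma$ is concave. Comparing it with its tangent at $r=1$ gives $r/M\le1-\omega(1-r)$, which is $M\le W$.

Now $H=M-\frac\omega2(1-r)W=r+\frac\omega2(1-r)W$. The claim follows from
\[
M-W^2\le W(1-W)\le(1-r)W,\qquad W^2-r\le W-rW .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:coer}
If $\eps$ is small enough, then for all $(w,k)\in H^1(\R)\times L^2(\R)$,
\[
\cQ\le-c\,\cN+C\cL^2,\qquad \cN:=\int_\R w'^2\,d\xi+\av{w^2+k^2}.
\]
\end{lemma}

\begin{proof}
Until $\eps$ is fixed at the end, the constants do not depend on it.

\medskip\noindent{\it Step 1.}
From $\phi=\omega(1-r)W$ and $\phi_r=m-1$ we compute
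\[
-\big(\alpha'+(m-1)\alpha\big)=\phi\alpha_r-\alpha\phi_r=2\omega W^2-\eps(m-1).
\]
Integrate the last term of $\cQ$ by parts, change variables, and use $\alpha_r\ge1$. This gives
\begin{equation}\label{Qr}
\cQ\le\omega\int\zeta^2\,d(W^2)-\cN_0+\eps\int\Big(\frac12|m_r|\zeta^2-\phi\zeta_r^2\Big)dr,
\end{equation}
where
\[
\cN_0:=\omega\int(1-r^2)W^2\zeta_r^2\,dr+\frac12\int\theta^2\,dr .
\]

\medskip\noindent{\it Step 2.} We claim that
\begin{equation}\label{poin}
\omega\int\zeta^2\,d(W^2)\le\frac{20}{21}\,\cN_0+C\cL^2 .
\end{equation}
Lemma \ref{lem:var} with $x=W$, together with \eqref{Wconc}, gives
\begin{equation}\label{var}
\int\zeta^2\,d(W^2)-\Big(\int\zeta\,d(W^2)\Big)^2\le\frac23\int(1-r)W^2\zeta_r^2\,dr .
\end{equation}
Since $\cL=2\int\zeta\,dH+\int\theta\,dr$, an integration by parts yields
\[
\int\zeta\,d(W^2)=\frac\cL2+Z,\qquad Z:=\int(H-W^2)\zeta_r\,dr-\frac12\int\theta\,dr .
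\]
Let $J:=\int\frac{1-r}{r+1/3}\,dr=\frac43\log4-1=0.848\ldots$ By Lemma \ref{lem:H} and the Cauchy-Schwarz inequality,
\[
Z^2\le\Big[\Big(1-\frac\omega2\Big)^2J+\frac\omega2\Big]\cN_1,\qquad
\cN_1:=\int(1-r)\Big(r+\frac13\Big)W^2\zeta_r^2\,dr+\frac1{2\omega}\int\theta^2\,dr .
\]
The bracket is convex in $\omega\in[0,1]$, so it is at most $\max\{J,\frac J4+\frac12\}=J<\frac67$. Hence $(\int\zeta\,d(W^2))^2\le\frac67\cN_1+C\cL^2$. Add this to \eqref{var} and multiply by $\omega$. Since $\frac23+\frac67(r+\frac13)\le\frac{20}{21}(1+r)$ and $\frac67\le\frac{20}{21}$, we obtain \eqref{poin}.

\medskip\noindent{\it Step 3.}
An integration by parts gives
\[
\int(1-2r)\zeta^2\,dr=-2\int r(1-r)\zeta\zeta_r\,dr\le\frac12\int\zeta^2\,dr+2\int r^2(1-r)\zeta_r^2\,dr .
\]
Since $W\ge r$ and $(W^2)_r\ge cr$, this and \eqref{poin} imply $\int\zeta^2\,dr\le C(\cN_0+\cL^2)$. We can now fix $\eps$ so small that \eqref{Qr} and \eqref{poin} give
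\[
\cQ\le-c\int(\zeta^2+\theta^2+\phi\zeta_r^2)\,dr+C\cL^2 .
\]
The last integral controls $\cN$, because $\int\phi\zeta_r^2\,dr=\int_\R\zeta'^2\,d\xi$, $w=\alpha\zeta$, $k=\alpha(\zeta+\theta)$ and $|\alpha'|\le C|y'|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:C}}
Small relative entropy does not make $w$ uniformly small, so we consider two cases. Let $\delta_1\in(0,p_0/2)$ and $\delta_0\in(0,1)$ be small constants, to be chosen in this order.

\medskip\noindent{\it Step 1: The case $\|w\|_\infty\le\delta_1$.}
Here $\av{w^2+k^2}\le C\min\{\cE,\cN\}$. By Lemma \ref{lem:second},
\[
\cL^2\le CY^2+C\cE\cN,\qquad G+Y\le\cQ+C\delta_1\cN .
\]
Lemma \ref{lem:coer} then gives $G+Y\le-(c-C\delta_1-C\delta_0)\cN+CY^2$. We fix $\delta_1$ with $C\delta_1\le c/2$, and require $C\delta_0\le c/2$. Then $G+Y\le CY^2$.

\medskip\noindent{\it Step 2: The case $\|w\|_\infty>\delta_1$.}
On the set where $|w|\ge\delta_1/2$, the function $\eta$ is bounded below by a positive constant. This set therefore has measure at most $C\cE$. It contains an interval on which $|w|$ passes from $\delta_1/2$ to its maximum. Consequently,
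\[
\frac14\|w\|_\infty^2\le C\cE\int_\R w'^2\,d\xi .
\]
Use $|a'|\le C|y'|$, $|v-\tilde v|\le C(1+\eta)$ and Young's inequality in \eqref{GY}. As $\cE\le1$ and $\|w\|_\infty>\delta_1$, we get
\[
G+Y\le C\big(1+\cE+\|w\|_\infty^2\big)-c\int_\R w'^2\,d\xi\le(C\delta_0-c)\int_\R w'^2\,d\xi .
\]
This is nonpositive if $\delta_0$ is small enough. \qed

\appendix

\section{Proof of Lemma \ref{lem:num}}\label{app}

\noindent{\it Step 1: Proof of (i).}
Since $\av{y^{-1-j}}=1$ and $1\le1+j\le2$, H\"older's inequality gives
\[
\frac{\log R}{p_0(R-1)}=\av{y^{-1}}\le1\le\av{y^{-2}}=\frac R{p_1^2}.
\]
Hence $p_0\ge\frac{\log R}{R-1}\ge\frac{\log4}3>0.462$ and $p_1\le\sqrt R\le2$. The function $q\mapsto\log\av{y^{-q}}$ is convex, so $\av{y^{-2q}}/\av{y^{-q}}^2$ is nondecreasing for $q>0$. Therefore
\[
1+\av{(m-1)^2}=\av{m^2}\le\frac{\av{y^{-4}}}{\av{y^{-2}}^2}=\frac{1+R+R^2}{3R}\le\frac74 .
\]

\medskip\noindent{\it Step 2: Proof of (ii) at two points.}
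We now treat $j\in[0,1]$ and $y\in[0.462,2]\setminus\{1\}$ as independent variables. Inequality (ii) says that $B\ge1+b$, where
\[
B(j,y):=(m-1)\Big(\frac2\Lambda-1\Big)=\frac{y^{-1-j}-1}{1-y}\,\Big(\frac{2(1-y)}\Lambda-1+y\Big).
\]
Direct evaluation gives
\[
\begin{array}{ll}
B(0,0.462)=1.851\ldots,\qquad& B(0,2)=1.942\ldots,\\[2pt]
B(1,0.462)=2.578\ldots,& B(1,2)=2.564\ldots
\end{array}
\]
Fix $y\in\{0.462,2\}$. The first factor of $B$ is positive and log-concave in $j$. The second factor is concave in $j$, because $p_*=2j/9$ and
\[
\frac{1-y}\Lambda=\int_0^1(1-p_*)^\tau(y-p_*)^{1-\tau}\,d\tau .
\]
It is positive at $j=0$ and $j=1$, hence on $[0,1]$. So $B(\cdot,y)$ is log-concave, and
\begin{equation}\label{ends}
B(j,y)>1.85^{1-j}\,2.56^{\,j}=1+b\qquad\text{for }y\in\{0.462,2\}.
\end{equation}

\medskip\noindent{\it Step 3: Proof of (ii).}
Fix $j$ and let $\Theta(y):=\frac{2(m-1)}{m+b}-\Lambda$. We must show that $\Theta\ge0$ on $[0.462,1]$ and $\Theta\le0$ on $[1,2]$. By \eqref{ends},
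\[
\Theta(0.462)>0=\Theta(1)>\Theta(2).
\]
Moreover, $\Theta_y<0$ if and only if
\[
2(1+b)(1+j)\Big(1-\frac{p_*}y\Big)\frac m{(m+b)^2}>1 .
\]
The logarithm of the left-hand side is a strictly concave function of $\log y$. So $\Theta$ decreases on one interval, and increases on each side of it. In view of the three values above, this interval contains $1$, and the required signs follow.

\medskip\noindent{\it Step 4: Proof of (iii).}
Let $l:=\log\frac9{2(2+j)}-1$, which lies in $(-1,0)$. For $0<j\le1$,
\[
\frac1\kappa\frac{d\kappa}{dj}=\frac1j+l>0,\qquad \frac1\kappa\frac{d^2\kappa}{dj^2}=l\Big(\frac2j+l\Big)-\frac1{2+j}<0 .
\]
So $\kappa$ is increasing and concave in $j$, and it equals $3/4$ at $j=1$. The function $\beta$ is convex in $s$, and for $0\le\kappa\le3/4$,
\[
\beta(2)=2\kappa-\frac12\le\frac{1+\kappa}2+\frac{2\kappa}{3+\kappa}=\beta(s_0).
\]
Thus it suffices to bound $\beta(s_0)$. This is an increasing concave function of $\kappa$, hence a concave function of $j$. Therefore $b-\beta(s_0)$ is convex in $j$. At $j=1/2$,
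\[
b=1.1762\ldots,\quad \frac{db}{dj}=0.7068\ldots,\quad \beta(s_0)=1.0188\ldots,\quad \frac{d}{dj}\beta(s_0)=0.7627\ldots
\]
The tangent line at this point gives $b-\beta(s_0)\ge0.157-0.056\,|j-\frac12|>\frac18$ on $(0,1]$. \qed

\end{document}
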